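\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Pseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\Pipe}{\textnormal{\textsc{Pipe}}}
\newcommand{\Handover}{\textnormal{\textsc{Handover}}}
\newcommand{\BandGather}{\textnormal{\textsc{BandGather}}}
\newcommand{\AckGather}{\textnormal{\textsc{AckGather}}}
\newcommand{\emparagraph}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Simpler Information Gathering in Ad-Hoc\\ Radio Tree Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the information gathering problem, every node of a radio network of unknown topology holds a rumor, and all rumors must be brought to one target node. Chrobak and Costello proved that in a tree directed towards the target this can be done deterministically in time $O(n\log\log n)$, with one rumor per message and without collision detection. They also proved that time $O(n)$ suffices if successful transmissions are acknowledged.

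We give short, self-contained proofs of both theorems. Our protocols group the nodes by subtree size alone, and a single forwarding rule computes these sizes while it moves the rumors.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Consider $n$ radio stations that form a rooted tree, in which each station can be heard only by its parent. Each station starts with one \emph{rumor}, and the task of \emph{information gathering} is to bring all the rumors to the root. The stations have distinct labels but do not know the tree. A message has room for one rumor only. If two siblings transmit together, their parent hears nothing, and nobody is told that this has happened.

\paragraph{Our results.}
We give a simpler proof of the main theorem of Chrobak and Costello~\cite{CC}, that gathering can be done deterministically in time $O(n\log\log n)$ (Theorem~\ref{thm:main}). A short addition proves their second theorem, that time $O(n)$ is enough with acknowledgments (Theorem~\ref{thm:ack}). The model and the bounds are those of~\cite{CC}. The contribution is in the protocols and their analysis.

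The protocol in~\cite{CC} divides the tree into layers by subtree size, and divides each layer again by $\gamma$-height, a generalization of the Strahler number. The nodes must know these quantities beforehand, so they first run the linear-time aggregation protocol of~\cite{CCGK} a total of $O(\log\log n)$ times. The analysis lets nodes transmit and listen simultaneously, and a further transformation removes this assumption.

Two observations make the heights, the aggregation protocol and the transformation unnecessary. First, among the nodes whose subtree sizes lie in an interval $[a,ka)$, each has fewer than $k$ children. Sizes alone therefore bound the contention. Second, a node can begin forwarding as soon as it has received \emph{one} message from each child. At that moment it can compute its size, it is far enough behind its children never to run out of rumors, and on a path it is exactly one step out of phase with its child. All three facts come out of one short induction (Lemma~\ref{lem:pipe}).

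For acknowledgments, \cite{CC} constructs amortizing selectors and $k$-distinguishers, so that siblings can estimate their number and share the channel. We need neither structure: a node that gets through once keeps the channel until it has finished.

\paragraph{Related work.}
Gathering in ad-hoc trees was first studied by Chrobak, Costello, G\k{a}sieniec and Kowalski~\cite{CCGK}. They obtained time $O(n)$ when a message may aggregate many rumors, and $O(n\log n)$ when it may not. We know of no later improvement or simplification of the results in~\cite{CC}. For arbitrary digraphs, with aggregation, gathering can be done in time $\tilde O(n^{3/2})$~\cite{CCG}.

Several of our ingredients come from this work. From~\cite{CCGK} we take the initial roll call, the round robin indexed by rumors, and the idea of activating a node once it has heard from all its children. (There, a single message carries all the rumors of a subtree.) From~\cite{CC} we take doubly exponentially spaced size thresholds, the use of one selector run per rumor with the parent counted among the competitors, alternation by parity on paths, and the plan of using acknowledgments only for large subtrees. Pipelining up a tree is a standard technique~\cite{Peleg}. The case $k=2$ of our first observation is the fact behind heavy-path decompositions~\cite{ST}.

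\paragraph{Connections to other problems.}
The study of gathering was motivated by \emph{gossiping}, in which every rumor must reach every node of a strongly connected network. See Wu and Chrobak~\cite{WC} for recent results and references. Gathering is also related to contention resolution, since the children of a node share a multiple-access channel. Our use of acknowledgments adapts classical ideas from that area: busy tones and separate request and data channels~\cite{TK}, and withholding the channel after a success (see, for example,~\cite{CKR}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

\paragraph{Trees and bands.}
The network is a tree $\calT$ whose edges point towards its root $r$. The nodes have distinct labels in $[n]=\{0,1,\dots,n-1\}$, and we identify a node with its label. We allow $|\calT|\le n$, so our bounds also cover label ranges that exceed the number of nodes by a constant factor. We assume that $n\ge4$, and $\log$ denotes the logarithm to base $2$.

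Let $\calT_v$ be the subtree consisting of $v$ and its descendants. We call $s(v)=|\calT_v|$ the \emph{size} of $v$. For integers $a\ge1$ and $k\ge2$, define the \emph{band}
\[
  B(a,k)=\{v\in\calT : a\le s(v)<ka\}.
\]

\begin{lemma}\label{lem:band}
A node of $B(a,k)$ has at most $k-1$ children in $B(a,k)$, and its other children have size less than $a$.
\end{lemma}

\begin{proof}
The sizes of its children add up to less than $ka$.
\end{proof}

\paragraph{Gathering protocols.}
At the start, node $v$ knows only $n$, its label and its rumor $\rho_v$. Time proceeds in synchronous steps. In each step a node either listens or transmits one message, which consists of at most one rumor and $O(\log n)$ other bits. A message from $u$ is received by its parent exactly when the parent listens and no sibling of $u$ transmits. A collision is indistinguishable from silence, and until Section~\ref{sec:ack} senders get no feedback. In our protocols a node listens unless it is told to transmit, and it keeps a copy of every rumor it receives.

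A node $v$ is \emph{complete} if it holds all the rumors of $\calT_v$. It has \emph{delivered} if its parent holds all of them. A protocol runs in time $T(n)$ if $r$ is complete after $T(n)$ steps, for every tree and every labeling.

\paragraph{Strong $k$-selectors.}
A sequence $S_0,\dots,S_{m-1}$ of subsets of $[n]$ is a \emph{strong $k$-selector} if, whenever $u\in A\subseteq[n]$ and $|A|\le k$, some $i$ satisfies $S_i\cap A=\{u\}$. The following bound is well known~\cite{EFF,CMS}, and we include the usual proof.

\begin{lemma}\label{lem:selector}
For each $k\ge2$ there is a strong $k$-selector of length $m_k=\lceil 3k^2\ln n\rceil$.
\end{lemma}

\begin{proof}
Put each label in each set independently with probability $1/k$. For a fixed pair $(u,A)$, each index $i$ works with probability at least $\frac1k(1-\frac1k)^{k-1}\ge\frac1{ek}$. There are at most $n^k$ pairs, so the probability that some pair has no such index is at most $n^ke^{-m_k/(ek)}<1$.
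\end{proof}

For each $k$ we fix one such selector, common to all nodes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Basic Protocol}\label{sec:basic}

Algorithm~\BandGather{} works through consecutive bands, from the smallest sizes to the largest, and spends one \emph{epoch} on each (see Pseudocode~\ref{alg:band}). The ratio $k$ may vary between epochs, according to a sequence that depends only on $n$. In this section we prove that the algorithm is correct for every such sequence.

\begin{algorithm}[ht]
\caption{\BandGather}\label{alg:band}
\begin{algorithmic}[1]
\State \emph{Roll call} ($n$ steps): in step $x\in[n]$, node $x$ transmits its label
\State $a\gets1$
\While{$a<n$} \Comment{one epoch}
  \State let $k\ge2$ be the next ratio
  \State run $\Pipe(a,k)$
  \State \emph{Sweep} ($n$ steps): in step $x\in[n]$, each node of $B(a,k)$ that holds $\rho_x$ transmits it
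  \State $a\gets ka$
\EndWhile
\end{algorithmic}
\end{algorithm}

The roll call has no collisions, so it tells each node who its children are. Every later message of a node $u$ has the form $(\rho_x,x,u,s(u))$. Call a node \emph{ready} once it has received at least one message of this form from each of its children. In particular, leaves are ready from the outset, and every complete node is ready. A ready node computes its size by adding $1$ to the sum of its children's sizes, so it knows whether it lies in the current band. After the roll call, only ready nodes transmit.

\emparagraph{Procedure $\Pipe(a,k)$.}
The procedure lasts $3ka$ \emph{rounds}, numbered from $0$. If $k=2$, a round is a single step, and to \emph{send} a message is to transmit it in that step. If $k\ge3$, a round has $m_k$ steps, and a node $v$ sends a message by transmitting it in every step $i$ for which $v$ belongs to the set $S_i$ of the strong $k$-selector. Nodes outside $B(a,k)$ only listen. Each node $v\in B(a,k)$ obeys the following rule.
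\begin{quote}
Let $t(v)$ be the first round at whose start $v$ is ready. In each of the rounds $t(v)+2j$, for $j=0,1,\dots,s(v)-1$, send a rumor that $v$ has not sent before.
\end{quote}

\begin{lemma}\label{lem:pipe}
Let $B=B(a,k)$. Suppose that, when $\Pipe(a,k)$ starts,
\begin{enumerate}
\item[(i)] no node of $B$ has transmitted since the roll call, and
\item[(ii)] every node of size less than $a$ whose parent is in $B$ has delivered.
\end{enumerate}
Then every node of $B$ is complete when the procedure ends.
\end{lemma}

\begin{proof}
We show by induction on $s(v)$ that each $v\in B$ has $t(v)<s(v)$ and has an unsent rumor in each of its scheduled rounds. This suffices: the last of these rounds has number less than $3s(v)<3ka$, so $v$ sends $s(v)$ distinct rumors during the procedure, and hence is complete.

Let $U$ be the set of children of $v$ in $B$. The other children of $v$ are silent, and they have delivered, by Lemma~\ref{lem:band} and~(ii). If $U=\emptyset$, then $v$ is already complete and $t(v)=0$, so the claim holds.

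Now let $U\ne\emptyset$. By induction, the nodes of $U$ follow their schedules. We check that $v$ receives each of their messages in the round in which it is sent.
\begin{itemize}
\item Suppose that $k\ge3$. By Lemma~\ref{lem:band}, $|U\cup\{v\}|\le k$. So whenever $u\in U$ sends, the round has a step in which $u$ transmits while $v$ and the rest of $U$ listen.
\item Suppose that $k=2$. By Lemma~\ref{lem:band}, $U$ is a single node $u$. By~(i), $v$ is not ready, and so listens, up to and including round $t(u)$. In that round it hears $u$. Thus $t(v)=t(u)+1$, and the two nodes transmit in steps of opposite parity.
\end{itemize}
In both cases it follows, using~(i), that
\[
  t(v)=1+\max_{u\in U}t(u)\le\max_{u\in U}s(u)<s(v).
\]
Fix $j<s(v)$. Before round $t(v)+2j$, node $v$ has received at least $\min\{j+1,s(u)\}$ distinct rumors from each $u\in U$. So either some child has given it $j+1$ rumors, or it is complete. Either way it holds at least $j+1$ rumors, of which it has sent only $j$.
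\end{proof}

\emparagraph{Correctness.}
We claim that the following invariant holds each time the condition of the while loop is tested.
\begin{description}
\item[$(\mathbf I_a)$] Every node of size less than $a$ is complete and, unless it is the root, has delivered. No node of size at least $a$ has transmitted since the roll call.
\end{description}
This is trivial for $a=1$. Assume $(\mathbf I_a)$, and consider the epoch with band $B=B(a,k)$. By Lemma~\ref{lem:pipe}, all nodes of $B$ are complete when the sweep begins. Let $u\in B$ have parent $w$. If $w\in B$, then $w$ is complete, so $u$ has delivered. If $w\notin B$, then $w$ listens throughout the sweep. For each $x\in\calT_u$, node $u$ is the only child of $w$ that holds $\rho_x$, because siblings have disjoint subtrees. So $w$ receives $\rho_x$ in step $x$, and again $u$ delivers. Only nodes of $B$ transmit in the epoch, and $(\mathbf I_{ka})$ follows.

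When the loop ends we have $a\ge n$. All children of $r$ have then delivered, so $r$ is complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An $O(n\log\log n)$-Time Protocol}\label{sec:main}

With $k=2$ throughout, \BandGather{} has $\lceil\log n\rceil$ epochs of at most $7n$ steps each, which gives the $O(n\log n)$ bound of~\cite{CCGK}. To do better, we make each band as wide as $O(n)$ steps allow.

\begin{theorem}[Chrobak and Costello~\cite{CC}]\label{thm:main}
There is a deterministic protocol that gathers all rumors in any ad-hoc tree network in time $O(n\log\log n)$, using no aggregation, collision detection or acknowledgments.
\end{theorem}

\begin{proof}
Run \BandGather{}, choosing in each epoch
\begin{equation}\label{eq:ratio}
  k=\max\bigl\{2,\lceil q^{1/3}\rceil\bigr\},
  \qquad\text{where}\quad q=\frac{n}{a\log n}.
\end{equation}
Correctness was proved in Section~\ref{sec:basic}. The roll call and each sweep take $n$ steps. If $k=2$, then $\Pipe(a,k)$ takes $6a<6n$ steps. If $k\ge3$, then $k\le2q^{1/3}$, and it takes
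\[
  3ka\cdot m_k=O(k^3a\log n)=O(qa\log n)=O(n)
\]
steps. So every epoch takes time $O(n)$.

An epoch replaces $q$ by $q/k\le\min\{q^{2/3},q/2\}$. Initially $q\le n$, so after $i$ epochs
\begin{equation}\label{eq:q}
  q\le n^{(2/3)^i}.
\end{equation}
Thus $q\le2$ after at most $\lceil\log_{3/2}\log n\rceil$ epochs. After at most $\lceil\log\log n\rceil+1$ further epochs we have $q\le1/\log n$, that is, $a\ge n$. Hence there are $O(\log\log n)$ epochs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Linear-Time Protocol with Acknowledgments}\label{sec:ack}

Suppose now that a node learns, after each of its transmissions, whether its parent received the message. There is no other feedback.

\begin{theorem}[Chrobak and Costello~\cite{CC}]\label{thm:ack}
With acknowledgments, there is a deterministic protocol that gathers all rumors in any ad-hoc tree network in time $O(n)$, using no aggregation.
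\end{theorem}

In epochs with $k=2$, the costs of \Pipe{} form a geometric series, and only the sweeps are expensive. We will replace the sweep, for large $a$, by a procedure that takes $O(a)$ steps.

Let $K=\lceil n^{1/4}\rceil$, and let $S_0,\dots,S_{m-1}$ be the strong $K$-selector, so that $m=m_K=O(\sqrt n\log n)$. We may assume that $n$ is large enough that $m\le n^{3/4}\le n^{4/5}/\log n$, since for bounded $n$ we can use Theorem~\ref{thm:main}. Let $a_0$ be the first value of $a$ produced by the ratios~\eqref{eq:ratio} that is at least $n^{3/4}$. By~\eqref{eq:q}, and since $(2/3)^4<1/5$, this value is reached within four epochs.

\subsection{Reserving the Channel}

Procedure $\Handover(a)$ consists of $4a$ \emph{slots}, each made of a \emph{request step} followed by a \emph{data step}. Its participants are the nodes $u$ with $a_0\le s(u)<a$. Each participant $u$ starts afresh in every call, and acts as follows.
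\begin{enumerate}
\item At first $u$ is \emph{waiting}. It transmits $\rho_u$ in the request step of slot $i$ if $u\in S_{i\bmod m}$.
\item Once such a transmission is acknowledged, $u$ is an \emph{owner} for the next $s(u)$ slots. In both steps of the $j$th of these slots it transmits its $j$th rumor.
\item After that, $u$ is silent.
\end{enumerate}
All participants stop when the $4a$ slots are over.

\begin{lemma}\label{lem:handover}
If all participants are complete when $\Handover(a)$ starts, then every participant whose parent is in $B(a,2)$ has delivered when it ends.
\end{lemma}

\begin{proof}
Complete nodes know their sizes, so the participants know that they take part. Fix $v\in B(a,2)$, and let $U$ be the set of its participating children. Then $|U|\le n/a_0\le K$. Node $v$ and its other children listen throughout.

In any request step at most one node of $U$ is acknowledged. While $U$ contains an owner, that owner transmits in every request step, so no waiting node of $U$ is acknowledged. Therefore $U$ never contains two owners at once. Only owners transmit in data steps, so $v$ receives everything that the nodes of $U$ transmit in these steps.

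If $U$ contains waiting nodes but no owner, then one of them is acknowledged within $m$ slots, since any $m$ consecutive slots use all the sets of the selector. Each $u\in U$ has $s(u)\ge a_0\ge m$. So the number of slots until all of $U$ has delivered is at most
\[
  \sum_{u\in U}\bigl(m+s(u)\bigr)\le2\sum_{u\in U}s(u)<2s(v)<4a. \qedhere
\]
\end{proof}

\subsection{The Protocol}

Algorithm~\AckGather{} has two parts. The first part ignores acknowledgments and runs \BandGather{} with the ratios~\eqref{eq:ratio} until $a=a_0$. The second part takes $a=a_0,2a_0,4a_0,\dots$, as long as $a\le n$, and for each value runs $\Handover(a)$ followed by $\Pipe(a,2)$.

\begin{proof}[Proof of Theorem~\ref{thm:ack}]
We claim that the second part maintains the following invariant.
\begin{description}
\item[$(\mathbf J_a)$] Every node of size less than $a$ is complete. No node of size at least $a$ has transmitted since the roll call.
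\end{description}
The first part establishes $(\mathbf I_{a_0})$, which implies $(\mathbf J_{a_0})$. Assume $(\mathbf J_a)$, and let $u$ be a node of size less than $a$ whose parent is in $B(a,2)$. If $s(u)<a_0$, then $u$ delivered in the first part. Otherwise it has delivered by the end of $\Handover(a)$, by Lemma~\ref{lem:handover}. No node of size at least $a$ transmits in $\Handover(a)$. So Lemma~\ref{lem:pipe} applies, and $\Pipe(a,2)$ makes all nodes of $B(a,2)$ complete, while larger nodes stay silent. This gives $(\mathbf J_{2a})$. At the end $a>n$, so $r$ is complete.

The first part has at most four epochs, so it takes time $O(n)$. The second part spends $8a+6a$ steps on each value of $a$. These values double and are at most $n$, so it takes at most $28n$ steps in all.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
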